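\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{res}{Result}

\begin{document}

\title[Scattering for log supercritical radial Schr\"odinger equations]{Scattering for Radial Log Energy-Supercritical Schr\"odinger Equations: Powers of the Logarithm Beyond One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\in\{3,4\}$ and $k>\frac n2$. We show that every radial datum in $\dot H^k(\mathbb R^n)\cap\dot H^1(\mathbb R^n)$ gives a global, scattering solution of
$i\partial_tu+\triangle u=|u|^{\frac4{n-2}}u\log^\gamma(2+|u|^2)$, provided that $0<\gamma<4$ if $n=3$ and $0<\gamma<\frac{29}{11}$ if $n=4$. Roy had proved this with a small power of $\log\log$ in place of $\log^\gamma$. The proof propagates a modulus of decay for the energy in small balls.
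\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{3,4\}$ and put $q:=\frac4{n-2}$, $2^*:=\frac{2n}{n-2}$, $p:=\frac{2(n+2)}{n-2}$. This paper is about the defocusing equation
\begin{equation}\label{NLS}
i\partial_tu+\triangle u=f(u):=|u|^qu\,g(|u|).
\end{equation}
Here $g:\mathbb R\to(0,\infty)$ is smooth, even and nondecreasing on $[0,\infty)$, and for $a\ge0$ and $j\ge1$
\begin{equation}\label{g}
|g^{(j)}(a)|\lesssim_j(1+a)^{-j}g(a),\qquad g(a^2)\lesssim g(a),\qquad g(a)\lesssim\log^\gamma(2+a),
\end{equation}
where
\begin{equation}\label{gamma}
0<\gamma<\gamma_n:=\begin{cases}4,&n=3,\\ \frac{29}{11},&n=4.\end{cases}
\end{equation}
Examples are $\log^\gamma(2+a^2)$, and $\log^c\log(10+a^2)$ for every $c>0$.

For constant $g$ the equation is energy-critical. Radial solutions then scatter, by Bourgain \cite{B}; see also Grillakis \cite{G} and Tao \cite{T}, and \cite{CKSTT,RV} for general data. For supercritical powers smooth radial solutions can blow up. This was shown by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in certain dimensions $n\ge5$, and by Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} for $|u|^{26}u$ on $\mathbb R^3$ and $|u|^8u$ on $\mathbb R^4$.

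Equation \eqref{NLS} lies between these cases. Tao \cite{Tw} proved global regularity for the radial wave equation on $\mathbb R^3$ with nonlinearity $u^5\log(2+u^2)$. For \eqref{NLS}, Roy \cite{R1} proved scattering for radial data in $\tilde H^k:=\dot H^k\cap\dot H^1$, $k>\frac n2$, when $g(a)=\log^c\log(10+a^2)$ with $c<\frac1{5772}$ ($n=3$) or $c<\frac3{8024}$ ($n=4$). In \cite{R2} he reached $c<\frac1{2744}$ and $c<\frac1{1600}$, and also treated rougher data and $n=5$. These are the best published results that we know of.

The local theory that we need consists of two statements, proved in Section \ref{S2}. Throughout, $k>\frac n2$ and $\|u_0\|_{\tilde H^k}\le M$.

\begin{prop}[\textbf{Local well-posedness}]\label{LWP}
The map $f$ is Lipschitz on bounded subsets of $\tilde H^k$. There is a unique maximal solution $u\in C(I_{max},\tilde H^k)$ with $u(0)=u_0$. Its norm is at most $2M$ on an interval $[-t_M,t_M]$, and is unbounded near any finite endpoint of $I_{max}$. If $u_0\in H^\infty$, then $u\in C^\infty(I_{max},H^\infty)$.
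\end{prop}

\begin{prop}[\textbf{Criterion for global existence and scattering}]\label{Crit}
Let $I\subset I_{max}$ be an interval containing $0$ such that
\[
\|g^2(|u|)u\|_{L^\infty_tL^{2^*}_x(I)}+\|u\|_{L^p_{t,x}(I)}\le L.
\]
Then $\|u\|_{L_t^\infty\tilde H^k(I)}\le C(M,L)$. If $I=\mathbb R$, then $e^{-it\triangle}u(t)$ converges in $\tilde H^k$ as $t\to\pm\infty$.
\end{prop}

Our main result is the following.

\begin{thm}\label{main}
Let $n\in\{3,4\}$ and $k>\frac n2$, and assume \eqref{g} and \eqref{gamma}. For every radial $u_0\in\tilde H^k$ the solution of \eqref{NLS} is global, and
\[
\|u\|_{L^\infty_t\tilde H^k(\mathbb R)}+\|u\|_{L^p_{t,x}(\mathbb R)}\le C(\|u_0\|_{\tilde H^k}).
\]
There are $u_\pm\in\tilde H^k$ such that $\|u(t)-e^{it\triangle}u_\pm\|_{\tilde H^k}\to0$ as $t\to\pm\infty$.
\end{thm}

\begin{rem}
The theorem covers $|u|^4u\log^3(2+|u|^2)$ on $\mathbb R^3$ and $|u|^2u\log^2(2+|u|^2)$ on $\mathbb R^4$, and it removes all restrictions on $c$ from \cite{R1}. We can neither prove nor disprove it for arbitrary $\gamma$, and we do not claim that $\gamma_n$ is sharp.
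\end{rem}

We fix notation and list the known estimates that we use. Implicit constants may depend on $n,k,g$ and $M$. Set
\[
W(a):=a^qg(a),\qquad F(a):=2\int_0^aW(b)b\,db,\qquad P(a):=2a^2W(a)-2F(a).
\]
By monotonicity and \eqref{g}, $P\ge a^2W$ and $F\sim P\sim a^2W$. The integral of $e(u):=|\nabla u|^2+F(|u|)$ is the conserved energy.

Let $S(I):=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x(I)$ and $S'(I):=L^2_tL^{2n/(n+2)}_x(I)$. The Strichartz estimates \cite{KT} bound a solution in $S$ by its data in $L^2$ and its source in any dual admissible space, such as $S'$ or $L^1_tL^2_x$. Sobolev's inequality gives $\|u\|_{L^p_{t,x}}\lesssim\|\nabla u\|_S$. For radial functions, Cauchy--Schwarz gives
\begin{equation}\label{rad}
|u(r)-u(r')|\lesssim r^{1-\frac n2}\|\nabla u\|_{L^2(r\le|x|\le r')},\qquad r<r'\le\infty.
\end{equation}
For a real cutoff $\phi$, local conservation of mass gives
\begin{equation}\label{mass}
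\big|\partial_t\|\phi u\|_2\big|\le2\|\nabla\phi\cdot\nabla u\|_2 .
\end{equation}
The Morawetz estimate \cite[Lemma 5]{R1}, whose proof needs only $0\le ag'(a)\lesssim g(a)$, implies
\begin{equation}\label{Mor}
\int_I\int_{|x|\le R}|u|^{2^*}\,dx\,dt\lesssim R^2|I|^{1/2},\qquad R,|I|\ge1.
\end{equation}
Finally we need two facts about $i\partial_tv+\triangle v=g(0)|v|^qv$.
\begin{itemize}
\item[(a)] Radial solutions with $\|v(0)\|_{\dot H^1}\le E$ are global, and $\|v\|_{L^p_{t,x}(\mathbb R)}\le L(E)$ \cite{B,T}.
\item[(b)] Given $E$ and $L$, there is $\eta>0$ with the following property \cite{TV}. Suppose that $\|u\|_{L^\infty_t\dot H^1(I)}\le E$, that $\|u\|_{L^p_{t,x}(I)}\le L$, and that $u$ solves this equation up to an error whose gradient has norm at most $\eta$ in $S'(I)$. Then the solution $v$ that agrees with $u$ at some time of $I$ satisfies $\|u-v\|_{L^p_{t,x}(I)}\le1$.
\end{itemize}

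In Section \ref{S3} we deduce Theorem \ref{main} from the next estimate.

\begin{prop}[\textbf{Energy in small balls}]\label{Key}
If $u_0\in H^\infty$ is radial, then
\[
\int_{|x|\le r}e(u(t))\,dx\le C(M)\log^{-50}(1/r),\qquad t\in I_{max},\quad 0<r\le\tfrac12 .
\]
\end{prop}

Section \ref{S4} contains its proof. In \cite{R1} the second logarithm compensates for a spacetime bound that is exponential in a power of $g$. We use no quantitative spacetime bound. As in the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}, we look at the first time when the estimate becomes an equality. At that time a wide annulus around some small ball carries far less energy than the ball. We then run the solution backwards. Fast waves cannot leave the ball, because they would be visible in the data. So the energy stays confined, and this contradicts the virial identity.

The main difficulty is that, after rescaling, even the energy in the annulus may be large. We therefore follow a concave curve in many short time steps. On each step we estimate positive and negative frequencies separately, a device from the work of Kenig, Ponce and Vega \cite{KPV} on unique continuation. We also need a bound slightly inside the curve, where no smallness is known. This comes from a one-dimensional estimate, proved in Appendix A, whose weight is inspired by the interaction Morawetz estimates of \cite{CGT,PV}.

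\section{Local theory and the criterion for global existence}\label{S2}

\subsection{Proof of Proposition \ref{LWP}}
The function $\Phi(z):=g(|z|)-g(0)$ is smooth on $\mathbb C$ and has bounded derivatives. The Moser estimate \cite[Chapter 13]{Ta} gives $\||\nabla|^j\Phi(u)\|_r\lesssim(1+\|u\|_\infty)^C\||\nabla|^ju\|_r$ for $j>0$ and $1<r<\infty$; the homogeneous form follows from the usual one by dilation. Since $|u|^qu$ is a monomial, the fractional product rule yields
\begin{equation}\label{Moser}
\||\nabla|^jf(u)\|_r\lesssim(1+\|u\|_\infty)^C\|u\|_{r_1}^q\||\nabla|^ju\|_{r_2}
\end{equation}
for $(r,r_1,r_2)=(2,\infty,2)$ and for $(r,r_1,r_2)=(\frac{2(n+2)}{n+4},p,\frac{2(n+2)}n)$.

The space $\tilde H^k$ is an algebra contained in $L^\infty$. Applying the same estimates to the first derivatives of $f$ shows that $f$ is Lipschitz on bounded sets. Picard iteration in $C_t\tilde H^k$ now gives the solution. Higher regularity persists by \eqref{Moser} and Gronwall's inequality. \qed

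\subsection{Proof of Proposition \ref{Crit}}
All norms below are finite on compact intervals. Let $(a,b)$ be the admissible pair $(\frac{20}3,\frac52)$ if $n=3$ and $(4,\frac83)$ if $n=4$. Write $|u|^qg=(g^2|u|)^{1/2}|u|^{q-1/2}$. On any subinterval of $I$, H\"older's inequality gives
\begin{equation}\label{Hol}
\|\nabla f(u)\|_{S'}\lesssim\|g^2(|u|)u\|^{1/2}_{L^\infty_tL^{2^*}_x}\|u\|_{L^p_{t,x}}^{q-1/2}\|\nabla u\|_{L^a_tL^b_x}.
\end{equation}
Cutting $I$ into intervals on which $\|u\|_{L^p_{t,x}}$ is small, we obtain $\|\nabla u\|_{S(I)}\lesssim_L1$.

Let $u^h:=u(\cdot+h)$ and $d:=u^h-u$. Then
\[
|\nabla(f(u^h)-f(u))|\lesssim W(|u^h|)|\nabla d|+\big(|u|^{q-1}g(|u|)+|u^h|^{q-1}g(|u^h|)\big)|d||\nabla u| .
\]
With the same exponents, the $S'$ norm of this is $\lesssim_L\|u\|_{L^p_{t,x}}^{q-3/2}\|\nabla d\|_S$. A second subdivision gives
\[
\|\nabla d\|_{S(I)}\lesssim_L\|\nabla d(0)\|_2\lesssim|h|^{\frac n2-1}.
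\]
So the Littlewood--Paley pieces of $u$ obey $\|\nabla u_N\|_{S(I)}\lesssim_L\min(1,N^{1-\frac n2})$. By Bernstein's inequality,
\[
\|u\|_{L^m_tL^\infty_x(I)}\lesssim_L\sum_NN^{\frac n2-1-\frac2m}\min(1,N^{1-\frac n2})\lesssim_m1,\qquad q<m<\infty.
\]

We now apply \eqref{Moser} with $j\in\{1,k\}$. We use the first triple at times when $\|u\|_\infty\ge1$, and the second at the other times. For some $m>q$, on any subinterval, the norm of $|\nabla|^jf(u)$ in a sum of two dual admissible spaces is then
\[
\lesssim\big(\|u\|^m_{L^m_tL^\infty_x}+\|u\|^q_{L^p_{t,x}}\big)\||\nabla|^ju\|_S .
\]
A last subdivision bounds $\||\nabla|^ju\|_{S(I)}$. If $I=\mathbb R$, the same estimate shows that the Duhamel integral converges in $\tilde H^k$ at $\pm\infty$. \qed

\section{Proof of Theorem \ref{main}}\label{S3}

We assume Proposition \ref{Key}. Until the last item, $u_0\in H^\infty$.

\medskip\noindent$\bullet$ \emph{Global existence.} By \eqref{rad}, $g(|u|)\lesssim\log^\gamma(2+1/|x|)$. Since $2\gamma\cdot2^*<48$, summing Proposition \ref{Key} over dyadic shells gives
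\begin{equation}\label{ui}
\int_{|x|\le2^{-j}}\big(g^2(|u|)|u|\big)^{2^*}dx\lesssim\frac1j\quad(j\ge1),\qquad\|g^2(|u|)u\|_{L^\infty_tL^{2^*}_x}\lesssim1 .
\end{equation}
So $W(|u|)$ is the sum of a function as small as we like in $L^\infty_tL^{n/2}_x$ and a bounded function. We have $|\nabla f(u)|\lesssim W(|u|)|\nabla u|$. We place the first part in $S'$ and the second in $L^1_tL^2_x$, and find
\begin{equation}\label{unit}
\|u\|_{L^p_{t,x}(I)}\lesssim\|\nabla u\|_{S(I)}\lesssim1+|I|.
\end{equation}
By Propositions \ref{LWP} and \ref{Crit}, $u$ is global.

\medskip\noindent$\bullet$ \emph{Good and bad times.} We have
\[
|\nabla(f(u)-g(0)|u|^qu)|\lesssim W_1|\nabla u|,\qquad W_1:=W(|u|)\min(1,|u|).
\]
Call $t$ bad if $\|W_1(t)\|_{n/2}>\eta_1$. Let $E$ bound $\|u\|_{L^\infty_t\dot H^1}$ and let $L_0:=L(E)+2$. Consider an interval without bad times. On a subinterval where $\|u\|_{L^p_{t,x}}\le L_0$, estimate \eqref{Hol} bounds $\|\nabla u\|_S$, so the error in (b) is $O(\eta_1)$. If $\eta_1$ is small, (a) and (b) improve the bound to $L_0-1$. By continuity,
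\begin{equation}\label{good}
\|u\|_{L^p_{t,x}(I)}\le L_0\quad\text{if $I$ contains no bad time.}
\end{equation}

By \eqref{ui} and \eqref{rad}, very small and very large $|x|$ contribute little to $\|W_1\|_{n/2}$. On the remaining annulus $W_1^{n/2}\lesssim|u|^2$. So at a bad time $t$ a fixed ball carries a fixed amount of mass. By \eqref{mass} and H\"older's inequality, there are $R$ and $\eta_2>0$, depending only on $M$, such that
\begin{equation}\label{bad}
\int_t^{t+1}\int_{|x|\le R}|u|^{2^*}\ge\eta_2,\qquad\|u\|_{L^p_{t,x}([t,t+1])}\ge\eta_2 .
\end{equation}

\medskip\noindent$\bullet$ \emph{A bad time after a long good interval is due to the data.} We claim that there are $T_0$ and $\eta_3>0$ with the following property. If $t_0\ge T_0$ is bad and $[t_0-T_0,t_0-1]$ contains no bad time, then
\begin{equation}\label{lin}
\|e^{it\triangle}u_0\|_{L^p_{t,x}([t_0-T_0,t_0+1])}\ge\eta_3 .
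\end{equation}
The proof uses the splitting of the Duhamel integral from \cite{T}.

Suppose that \eqref{lin} fails, and let $\Lambda:=\eta_3^{-p}$. If $T_0$ is large, \eqref{good} provides $t_1=t_0-\Lambda^{j+1}$ and $t_2=t_0-\Lambda^j$ in $[t_0-T_0,t_0-1]$ with $\|u\|_{L^p_{t,x}([t_1,t_2])}\le\eta_3$. For $t\in I:=[t_2,t_0+1]$ write
\[
e^{i(t-t_2)\triangle}u(t_2)=e^{it\triangle}u_0+v+w,
\]
where $v$ and $w$ are the Duhamel integrals over $[0,t_1]$ and $[t_1,t_2]$. By \eqref{Hol}, $\|w\|_{L^p_{t,x}}\lesssim\eta_3$.

The function $v=e^{i(t-t_1)\triangle}u(t_1)-e^{it\triangle}u_0$ is bounded in $\dot H^1$. Moreover
\[
\|f(u^h)-f(u)\|_1\lesssim\|W(|u|)\|_{n/2}\|u^h-u\|_{\frac n{n-2}}\lesssim|h|^{\frac n2-1},
\]
so $\|f(u)_N\|_1\lesssim N^{1-\frac n2}$. The Bernstein and dispersive inequalities give
\[
\|v_N(t)\|_\infty\lesssim\min\big(N^{\frac n2-1},(N\Lambda^{j+1})^{1-\frac n2}\big).
\]
Summing in $N$, we get $\|v(t)\|_\infty^q\lesssim\Lambda^{-j-1}$. Since $p=2^*+q$, it follows that $\|v\|^p_{L^p_{t,x}(I)}\lesssim\Lambda^{-1}=\eta_3^p$.

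Thus the free evolution of $u(t_2)$ is $O(\eta_3)$ in $L^p_{t,x}(I)$. As $q-\frac12>1$, \eqref{Hol} and a continuity argument give $\|u\|_{L^p_{t,x}(I)}\lesssim\eta_3$. This contradicts \eqref{bad} when $\eta_3$ is small.

\medskip\noindent$\bullet$ \emph{The global bound.} Take a maximal $1$-separated set of bad times in $[0,\infty)$. Cut it into clusters wherever two consecutive elements are more than $T_0+1$ apart. If a cluster contains $m$ consecutive elements, then $m\lesssim(mT_0)^{1/2}$ by \eqref{bad} and \eqref{Mor}. So the clusters have bounded size.

The first element of each cluster but the first satisfies \eqref{lin}, and the corresponding intervals are disjoint. By the Strichartz estimates the number of clusters is bounded. Hence $O(1)$ intervals of length $2$ cover the bad times. Now \eqref{unit}, \eqref{good} and time reversal give $\|u\|_{L^p_{t,x}(\mathbb R)}\lesssim1$. Proposition \ref{Crit} then bounds $\|u\|_{L^\infty_t\tilde H^k(\mathbb R)}$.

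\medskip\noindent$\bullet$ \emph{General data and scattering.} Approximate $u_0$ in $\tilde H^k$ by radial $H^\infty$ data. The solutions are uniformly bounded in $\tilde H^k$. By the Lipschitz property of $f$ they converge in $\tilde H^k$, locally uniformly in time. All the bounds above pass to the limit, and Proposition \ref{Crit} gives scattering. \qed

\section{Proof of Proposition \ref{Key}}\label{S4}

\noindent\fbox{\textbf{Step 1}}\quad We find a first contact and rescale around it.

\medskip
Let $E_0=E_0(M)\ge1$ bound the energy, and let $E(t,r)$ be the energy in $\{|x|\le r\}$. For a small $r_0=r_0(M)$ put
\[
\omega(r):=2E_0\Big(\frac{\log r_0}{\log r}\Big)^{50},\qquad0<r<1 .
\]
By time reversal it suffices to show that $E(t,r)<\omega(r)$ for $t\ge0$. This is clear for $r\ge r_0$. The embedding $\dot H^{1/2}\subset L^{2n/(n-1)}$ gives $E(t,r)\le C(\|u(t)\|_{\tilde H^k})r$. So the inequality holds on $[-t_M,0]$ if $r_0$ is small, and it holds on any compact time interval for all sufficiently small $r$. If it ever fails, there are therefore $T>0$ and $\lambda<r_0$ with
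\begin{equation}\label{contact}
E(T,\lambda)=\omega(\lambda),\qquad E(t,r)\le\omega(r)\quad(-t_M\le t\le T,\ 0<r<1).
\end{equation}
We show that this is impossible once $s:=\log(1/\lambda)$ exceeds a number depending only on $M$. Below, $o(1)$ refers to $s\to\infty$. We fix a small $\nu=\nu(\gamma)>0$ and a large constant $B$.

Let $g_\lambda:=g(1/\lambda)$ and $\ell:=\lambda s^{100}$, and set
\[
U(t,x):=g_\lambda^{1/q}\ell^{2/q}\,\bar u(T-\ell^2t,\ell x),\qquad0\le t\le T_*:=(T+t_M)/\ell^2 .
\]
Then $U$ solves \eqref{NLS} with $g$ replaced by $h(a):=g(g_\lambda^{-1/q}\ell^{-2/q}a)/g_\lambda$, and energies are multiplied by $g_\lambda^{2/q}$. From now on $f,W,F,P,e,E$ refer to $h$ and $U$. The function $h$ is nondecreasing, and \eqref{g} gives
\begin{equation}\label{h}
ah'(a)+a^2|h''(a)|\lesssim h(a),\qquad h\sim1\ \text{ on }[\lambda^{1/10},\lambda^{-1/10}].
\end{equation}
The total energy of $U$ is at most $s^3$. By \eqref{rad} and Proposition \ref{LWP},
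\begin{equation}\label{crude}
W(|U|)\lesssim s^6r^{-2}\quad(r\ge\tfrac1{100}),\qquad\|U(T_*)\|_{\dot H^{3/2}}\le\lambda^{1/3}.
\end{equation}

Define
\[
\mathcal E:=g_\lambda^{2/q}\omega(\lambda),\qquad\epsilon_0:=\mathcal Es^{\frac\nu2-1},\qquad\epsilon:=\mathcal Es^{\nu-1},\qquad R_*:=s^B .
\]
Then $\mathcal E\lesssim s^{2\gamma/q}$ and $\epsilon_0\ge s^{-51}$. Since $\omega(\ell R_*)/\omega(\lambda)=1+O(s^{-1}\log s)$, \eqref{contact} gives $E(t,R_*)\le\mathcal E+\epsilon_0$. So the function $H(t,r):=\mathcal E+\epsilon_0-E(t,r)$ satisfies, for $r\le R_*$,
\begin{equation}\label{H}
\int_{r\le|x|\le R_*}e(U(t))\,dx\le H(t,r),\qquad H(0,r)\le\epsilon_0\quad\text{if }r\ge s^{-100}.
\end{equation}
All other parameters below lie between $s^{-1000}$ and $s^{1000}$. We call a term \emph{negligible} if it carries a negative power of $R_*$ or a positive power of $\lambda$. For large $B$ such terms are smaller than all the other errors.

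\medskip
\noindent\fbox{\textbf{Step 2}}\quad We show that very fast outgoing waves are absent.

\medskip
Let $\varpi:=|\mathbb S^{n-1}|r^{n-1}$ and $y:=\varpi^{1/2}U_r$, so that $\|y\|_{L^2(dr)}=\|\nabla U\|_2$. A direct computation gives
\begin{gather}
iy_t+y_{rr}=\frac{n^2-1}{4r^2}y+\varpi^{1/2}\partial_rf(U)=O\big((r^{-2}+W(|U|))|y|\big),\label{y}\\
\partial_t(\varpi e(U))+\partial_r\big(2\Im(\bar yy_r)+2\varpi W(|U|)\Im(\bar UU_r)\big)=0.\label{flux}
\end{gather}
On the line let $D:=-i\partial$, and let $\mathcal P_N$ be the projection onto the frequencies $\xi\ge N$.

\begin{res}\label{R1}
Let $\varrho\ge1$, $0<d\le\varrho$, $N\ge\lambda^{1/10}$ and $Nd\ge1$. Let $\chi$ be supported in $[\varrho,\infty)$, with $|\chi|\le1$ and $|\chi'|\lesssim1/d$. Then for $0\le t_0\le T_*$
\[
\|\mathcal P_N(\chi y(t_0))\|_2\lesssim\frac{s^8}{Nd}+\lambda^{1/4}.
\]
\end{res}

\begin{proof}
As in the in/out decomposition of \cite{KTV}, we apply Duhamel's formula in the time direction in which the waves leave the origin.

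Let $\mathcal Q:=b(D/N)$, where $b$ is smooth, $b=0$ on $(-\infty,\frac12]$ and $b=1$ on $[1,\infty)$. Let $\zeta$ be a cutoff at scale $\varrho$, equal to $0$ for $r\le\varrho/4$ and to $1$ for $r\ge\varrho/2$. Put $w:=\zeta y$. Since $\|[\mathcal Q,\chi]\|_{L^2\to L^2}\lesssim1/(Nd)$, it suffices to bound $\mathcal Qw(t_0)$ in $L^2(r\ge\varrho)$. By \eqref{y} and \eqref{crude},
\[
iw_t+w_{rr}=\mathcal F+2\partial_r(\zeta'y),\qquad|\mathcal F|\lesssim s^6r^{-2}|y|1_{r\ge\varrho/4}.
\]

Use Duhamel's formula on $[t_0,T_*]$. The map $\nabla U\mapsto w$ is bounded on $L^2$ and, by Hardy's inequality, on $\dot H^1$. By interpolation the free term is $\lesssim N^{-1/2}\|U(T_*)\|_{\dot H^{3/2}}\le\lambda^{1/4}$.

At time $t_0+\tau$ put $\varrho_\tau:=(\varrho+N\tau)/2$. The part of $\mathcal F$ in $r\ge\varrho_\tau$ has norm $\lesssim s^8\varrho_\tau^{-2}$. The rest of the source is supported in $0\le r'\le\varrho_\tau$, and it is propagated by the kernel
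\[
k_\tau(r-r')=\frac1{2\pi}\int e^{i(r-r')\xi+i\tau\xi^2}b(\xi/N)\,d\xi .
\]
For $r\ge\varrho$ the derivative of the phase is at least $r/2+\tau\xi$. Four integrations by parts give $|k_\tau^{(j)}|\lesssim N^{1+j}(N(r+N\tau))^{-4}$ for $j=0,1$. The corresponding Hilbert--Schmidt norms are $\lesssim N^j(N\varrho_\tau)^{-3}$. As $N\varrho\ge1$, this part also contributes $O(s^8\varrho_\tau^{-2})$. Finally, $\int_0^\infty\varrho_\tau^{-2}d\tau\lesssim1/(N\varrho)$.
\end{proof}

\noindent\fbox{\textbf{Step 3}}\quad We bound the energy that crosses a concave curve.

\medskip
For $\theta,\sigma\ge1$ set
\[
V_0:=s^\nu(1+\epsilon)^{\frac5{3(n-1)}+\nu},\qquad\mathcal H(\theta,\sigma):=H\Big(\frac{\theta-1}{V_0},\sigma\theta^{2/3}\Big).
\]

\begin{res}\label{R2}
Let $1\le\theta\le2s^{300}$ and $1\le\sigma\le s^{100}$.
\begin{itemize}
\item[(i)] If $\theta\ge s^{300}$ or $\sigma=s^{100}$, then $\mathcal H(\theta,\sigma)\le4\epsilon_0$.
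\item[(ii)] If $\mathcal H(\theta',\sigma)\le\epsilon$ for $1\le\theta'\le2\theta$, then
\[
\mathcal H(\theta,\sigma)\le(1+2s^{-\nu^2})\big(\mathcal H(2\theta,\sigma)+3\epsilon_0\big).
\]
\end{itemize}
\end{res}

\begin{proof}
\emph{The polygon.} Let $V:=V_0\sigma^2\theta^{1/3}$ and $J:=\lceil V^{\frac15-\nu}\rceil$. Apply the energy-preserving scaling that turns the time interval $[0,(2\theta-1)/V_0]$ into $[0,J]$. We keep the names $U,h,H,y,R_*$ for the rescaled objects. Now $h\sim1$ on $[\lambda^{1/20},\lambda^{-1/20}]$. The product $Nd$ in Result \ref{R1} is unchanged by scaling. The radius $\sigma\theta^{2/3}$ becomes a number $R\sim(VJ)^{1/2}$.

Time $t$ corresponds to $\theta'=1+(2\theta-1)t/J$. With $\tau:=\theta'/\theta-1\in(-1,1]$, define
\[
\Gamma(t):=R\big(1+\tfrac23\tau-\tfrac1{100}\tau^2\big)\sim R .
\]
By Taylor's formula $\Gamma\ge R(1+\tau)^{2/3}$, which is the rescaled radius $\sigma\theta'^{2/3}$. Equality holds at $\theta'=\theta$.

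Let $K:=-\Gamma''\sim R/J^2$ and $c:=R/J$. Let $\Pi$ be the piecewise affine function with $\Pi(j)=\Gamma(j)+K/8$ for $j=0,\dots,J$. Then $\Gamma\le\Pi\le\Gamma+K/8$. The slope $c_j$ of $\Pi$ on $[j,j+1]$ satisfies $c_j\sim c$ and $c_j-c_{j+1}=K$. The numbers $K$, $c/K$ and $R/c$ tend to infinity with $s$, and the choice of $J$ gives
\begin{equation}\label{J}
J(c^{-1/2}+K^{-1})\lesssim V^{-5\nu/4}\le s^{-5\nu^2/4}.
\end{equation}

We claim that the one-dimensional energy outside $\Pi$ is small:
\begin{equation}\label{small}
\int_{r_1}^\infty e(U(t))\,dr=o(1)\quad\text{if }r_1=\Pi(t),\text{ or if }r_1=\Pi(t)-K\text{ and }t\in\{0,J\}.
\end{equation}
By \eqref{H}, the integral is $\lesssim R^{1-n}H(t,r_1)$ plus a negligible term. In case (i) we have $V\ge s^{100}$ and $H\le2s^3$, which suffices. In case (ii) we have $H(t,r_1)\le\epsilon$, because $\Pi\ge\Gamma$, $\Pi(0)-K\ge\Gamma(0)/2$ and $\Pi(J)-K\ge2^{2/3}R$. Also, for small $\nu$,
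\[
R^{n-1}\gtrsim V_0^{(n-1)(\frac35-\frac\nu2)}\ge s^\nu(1+\epsilon).
\]
This proves \eqref{small}.

In Subsection \ref{SubL} we deduce from \eqref{small} a bound that reaches inside $\Pi$.

\begin{lem}\label{pot}
For each $j\in\{0,\dots,J-1\}$ there are functions $\beta(r)\ge0$ and $m(t)\ge0$ such that $\|\beta\|_{L^2}+\|\beta\|_{C^2}\lesssim1$, $\int_j^{j+1}m\lesssim K^{-1}$ and
\[
W(|U(t,r)|)\lesssim\beta(r)+m(t)\qquad\text{for }j\le t\le j+1,\quad r\ge\Pi(t)-K/2 .
\]
\end{lem}

\emph{The weights.} Let $x:=r-\Pi(t)$ and $\zeta:=\zeta_0(x/K)$. Here $\zeta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. Fix an integer $l>432/\nu^2$, and put
\[
\chi:=\zeta^l,\qquad X(t):=\mathcal E+\epsilon_0-\int_0^\infty(1-\chi^2)e(U)\varpi\,dr,\qquad X_*:=\epsilon_0+\sup_{[0,J]}X .
\]
Then $X(0)\le\epsilon_0$ and $H(t,\Gamma(t))\le X(t)$. In particular $\mathcal H(\theta,\sigma)\le X_*$.

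Let $\kappa$ be a cutoff at scale $R_*$, equal to $1$ for $r\le R_*/2$ and to $0$ for $r\ge R_*$. On $[j,j+1]$ we work in the variables $(t,x)$, and set
\[
\tilde y:=e^{-i(c_jx/2+c_j^2t/4)}y,\qquad Y:=\chi\tilde y,\qquad Y_1:=\kappa\zeta^{l-2}\tilde y,\qquad Z:=\mathcal P_0Y .
\]
Thus $\|Z\|_2=\|\mathcal P_{c_j/2}(\chi y)\|_2$. Since $E(t,R_*)\le\mathcal E+\epsilon_0$, we have $\|\kappa Y\|_2^2\le X$. By Result \ref{R1}, $\mathcal P_0((1-\kappa)Y)$ is negligible. Together with H\"older's inequality and $X_*\ge s^{-51}$, this gives
\begin{equation}\label{X1}
\|Z\|_2^2\le X+\epsilon_0\le X_*,\qquad\|Y_1\|_2^2\le X_*^{1-2/l}s^{6/l}\le X_1:=s^{108/l}X_* .
\end{equation}
By \eqref{y}, Galilean invariance and Lemma \ref{pot},
\begin{equation}\label{Y}
Y_t=iY_{xx}+2D(\chi'\tilde y)+\mathcal G,\qquad|\mathcal G|\lesssim(\beta+m+K^{-2})|Y_1|+s^6R_*^{-2}|y| .
\end{equation}

\emph{Positivity.} Let $D_\pm:=(|D|\pm D)/2\ge0$. Calder\'on's theorem \cite{C} states that $\|[D_\pm,\phi]\|_{L^2\to L^2}\lesssim\|\phi'\|_\infty$. If $\phi\ge0$, then $\sqrt\phi$ is Lipschitz with constant $\lesssim\|\phi''\|_\infty^{1/2}$. Commuting one factor $\sqrt\phi$ with $D_\pm$ gives
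\begin{equation}\label{Gar}
\Re\langle\phi D_\pm w,w\rangle\ge-C\|\phi\|_\infty^{1/2}\|\phi''\|_\infty^{1/2}\|w\|_2^2 .
\end{equation}

For $0\le\psi\lesssim1$ define $\Phi_\pm[\psi]:=4\Re\langle D_\pm Y,\psi\chi'\tilde y\rangle$. We have $\chi'\tilde y=l\zeta\zeta'Y_1$ and $Y=\zeta^2Y_1+(1-\kappa)Y$. The last summand makes a negligible contribution, since the kernel of $D_\pm$ is $O(|x|^{-2})$ off the diagonal. Commuting $\zeta^2$ with $D_\pm$, we get
\[
\Phi_\pm[\psi]=4l\,\Re\langle\psi\zeta^3\zeta'D_\pm Y_1,Y_1\rangle+O(K^{-2}X_1).
\]
So by \eqref{Gar}
\begin{equation}\label{pos}
\Phi_\pm[1]\ge-CK^{-2}X_1,\qquad\Phi_+[\psi]\ge-CX_1\quad\text{if }\|\psi\|_{C^2_x}\lesssim1 .
\end{equation}

\emph{The outgoing part.} Projecting \eqref{Y} and using $DZ=D_+Z=D_+Y$, we obtain
\begin{equation}\label{Z}
\begin{split}
\frac d{dt}\int\psi|Z|^2={}&\int\psi_t|Z|^2+2\Re\langle\psi_xD_+Z,Z\rangle+\Phi_+[\psi]\\
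&+4\Re\langle[D_+,\psi]Z,\chi'\tilde y\rangle+2\Re\langle\mathcal P_0\mathcal G,\psi Z\rangle .
\end{split}
\end{equation}
First take the local smoothing weight $\psi=\int_{-\infty}^r\beta^2$. In the variables $(t,x)$ it has $\psi_t=c_j\beta^2$ and $\psi_x=\beta^2$. By \eqref{X1}--\eqref{pos}, each term on the right except the first is at least $-C(1+m)X_1$. Hence
\[
\int_j^{j+1}\|\beta Z\|_2^2\,dt\lesssim X_1/c .
\]
Next take $\psi=1$. The last bound and \eqref{Y} control $\langle\mathcal G,Z\rangle$, and we find
\[
\int_j^{j+1}\Phi_+[1]\,dt\le\Big[\|Z\|_2^2\Big]_{t=j}^{t=j+1}+C(c^{-1/2}+K^{-1})X_1 .
\]
Because $c_j$ decreases, $\|Z\|_2$ can only jump upwards at integer times. Summing in $j$ gives
\begin{equation}\label{out}
\int_0^J\Phi_+[1]\,dt\le\|Z(J)\|_2^2+CJ(c^{-1/2}+K^{-1})X_1 .
\end{equation}

\emph{The energy.} By \eqref{flux},
\[
X'=\int(\chi^2)'\Big(2\Re(\bar{\tilde y}D\tilde y)+\varpi\big(2W\Im(\bar UU_r)-c_jF\big)\Big)dx .
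\]
The first term integrates to $4\Re\langle DY,\chi'\tilde y\rangle=\Phi_+[1]-\Phi_-[1]$. For the second, $|U|^2W\lesssim F$ gives $2W|U||U_r|-c_jF\le CW|U_r|^2/c$. So by \eqref{pos} and Lemma \ref{pot},
\[
X'\le\Phi_+[1]+C(K^{-2}+m)X_1 .
\]
For large $C$ the right side is nonnegative, again by \eqref{pos}. Its integral over $[0,J]$ therefore bounds $X(t)-X(0)$ for every $t$. With \eqref{out}, \eqref{J} and the choice of $l$, we conclude that
\[
X_*\le2\epsilon_0+\|Z(J)\|_2^2+s^{-\nu^2}X_* .
\]

In case (i), Result \ref{R1} applies with $Nd\sim cK\ge s^{50}$ and gives $\|Z(J)\|_2^2\le\epsilon_0$. In case (ii), \eqref{X1} gives
\[
\|Z(J)\|_2^2\le H(J,\Pi(J)-K)+\epsilon_0\le\mathcal H(2\theta,\sigma)+\epsilon_0 .
\]
Both claims follow.
\end{proof}

\noindent\fbox{\textbf{Step 4}}\quad We return to the variables of Step 1 and show that the energy is confined.

\begin{res}\label{R3}
$H(t,2)\le\epsilon$ for $0\le t\le1/V_0$.
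\end{res}

\begin{proof}
The function $\mathcal H^*(\sigma):=\sup_{1\le\theta\le2s^{300}}\mathcal H(\theta,\sigma)$ is continuous, and $\mathcal H^*(s^{100})\le4\epsilon_0$ by (i). Suppose that $\mathcal H^*(\sigma)\le\epsilon$. Starting from any $\theta$, we apply (ii) $O(\log s)$ times, until $\theta\in[s^{300},2s^{300}]$, and then apply (i). This gives $\mathcal H^*(\sigma)\lesssim\epsilon_0\log s$, hence $\mathcal H^*(\sigma)\le\epsilon/2$. By continuity $\mathcal H^*(1)\le\epsilon$. Since $2^{2/3}<2$, the claim follows.
\end{proof}

\noindent\fbox{\textbf{Step 5}}\quad We reach a contradiction through the virial identity.

\medskip
Let $\phi$ be a radial cutoff, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. Put $a:=|x|^2\phi^2$ and $I(t):=\int a|U|^2dx$. Then
\[
I''=4\int\partial_i\partial_ja\,\Re(\partial_iU\overline{\partial_jU})+\int\triangle a\,P(|U|)-\int\triangle^2a\,|U|^2 .
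\]
By \eqref{rad} and \eqref{H}, and since $U(t,R_*)$ is negligible,
\begin{equation}\label{pt}
|U(t,r)|^2\lesssim(H(t,r)+\epsilon_0)r^{2-n},\qquad r\le3 .
\end{equation}

Let $0\le t\le1/V_0$. By Result \ref{R3}, the ball $|x|\le2$ contributes $\gtrsim\mathcal E$ to $I''$, and the annulus $2\le|x|\le3$ contributes $O(\epsilon)$. As $\epsilon=o(\mathcal E)$, we get $I''\gtrsim\mathcal E$. On the other hand, \eqref{mass} gives $0\le I\lesssim\|\phi U(0)\|_2^2+\epsilon V_0^{-2}$. Taking a second difference of $I$ over $[0,1/V_0]$, we obtain
\[
\mathcal E\lesssim V_0^2\|\phi U(0)\|_2^2 .
\]

The ball $|x|\le s^{-100}$ contributes $O(s^{-197})\le\epsilon$ to this mass, by Hardy's inequality. The rest is $O(\epsilon)$ by \eqref{pt}. It is also $O(1+\epsilon^{1-2/n})$, by \eqref{H} and H\"older's inequality, because $F(|U|)\gtrsim|U|^{2^*}$ where $|U|\ge1$. So $\|\phi U(0)\|_2^2\lesssim\epsilon(1+\epsilon)^{-2/n}$. Since $\mathcal E=s^{1-\nu}\epsilon$, we arrive at
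\[
s^{1-3\nu}\lesssim(1+\epsilon)^{b_n+2\nu}\lesssim\big(1+s^{\frac{2\gamma}q-1+\nu}\big)^{b_n+2\nu},\qquad b_n:=\frac{10}{3(n-1)}-\frac2n .
\]
Here $b_3=1$ and $b_4=\frac{11}{18}$. The condition $\gamma<\gamma_n$ says exactly that $b_n(\frac{2\gamma}q-1)<1$. So the last inequality is false for small $\nu$ and large $s$. This rules out \eqref{contact} and proves Proposition \ref{Key}. \qed

\subsection{Proof of Lemma \ref{pot}}\label{SubL}

Let $I=[t_a,t_b]:=[j-1,j+2]\cap[0,J]$. In this proof all norms are one-dimensional, and
\[
x:=r-\Pi(j)-c_j(t-j)+K .
\]
We must bound $W(|U|)$ for $x\ge K/2$. By concavity the graph of $\Pi$ lies in $x\le K$. It meets $x=0$ at the times $j-1$ and $j+2$, when these belong to $[0,J]$. So by \eqref{small}, the energy of $U$ is $o(1)$ on $x\ge K$ for all $t\in I$, and on $x\ge0$ for $t=t_a,t_b$.

A function $v$ that vanishes at $+\infty$ satisfies
\[
\int_0^{|v(r)|}F^{1/2}\le\int_r^\infty F(|v|)^{1/2}|v_r| .
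\]
Hence, by \eqref{h}, energy $o(1)$ on a half-line implies amplitude $o(1)$ there.

Extend $U(t_a)|_{x\ge0}$ to a smooth function that vanishes for $x\le-1$ and has $H^1(-1,0)$ norm $o(1)$. Let $v$ solve $iv_t+v_{rr}=f(v)$ on the line with this datum at time $t_a$. By conservation of mass and energy, $v$ is global and smooth, and its energy and amplitude are $o(1)$. Let $z:=U-v$. Then $W(|U|)\lesssim W(|v|)+|z|^q$. We bound the first term by $\beta$ and the second by $m$.

\medskip\noindent$\bullet$ \emph{The function $\beta$.} For $i\in\mathbb Z$ let $E_i(t)$ be the energy of $v$ in $i-1\le r\le i+2$. Put $a_i:=E_i(t_a)+\int_IE_i$, so that $\sum a_i\lesssim1$. Let $\varphi_i\ge0$ be the integer translates of a bump function, with $\varphi_i=1$ on $[i,i+1]$ and support in $[i-1,i+2]$.

Since $q\ge2$, we have $|f(v)|^2\le W(|v|)^2\lesssim F(|v|)$. Therefore
\[
\sup_{[i,i+1]}W(|v(t_a)|)^2\lesssim\int_i^{i+1}\big(F(|v|)+|f(v)||v_r|\big)(t_a)\,dr\lesssim a_i .
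\]
Let $d:=v-v(t_a)$. From $d_t=iv_{rr}-if(v)$ and one integration by parts,
\[
\frac d{dt}\|\varphi_id\|_2^2\lesssim\|\varphi_id\|_2^2+E_i(t_a)+E_i(t).
\]
So $\|\varphi_id\|_2^2\lesssim a_i$, and $\|\varphi_id\|_\infty^4\lesssim\|\varphi_id\|_2^2\|\partial_r(\varphi_id)\|_2^2\lesssim a_i$. On $I\times[i,i+1]$ this gives $W(|v|)\lesssim W(|v(t_a)|)+|d|^2\lesssim a_i^{1/2}$. We take $\beta:=\sum a_i^{1/2}\varphi_i$.

\medskip\noindent$\bullet$ \emph{The difference for $x\ge K$.} On $x\ge0$ we have $z(t_a)=0$, $r\gtrsim R$ and
\[
iz_t+z_{rr}=f(U)-f(v)-\frac{n-1}rU_r .
\]
On $x\ge K$ we also have $|f(U)-f(v)|\lesssim|z|$ and $\|U_r\|_2+\|z_r\|_2=o(1)$. Let $\phi:=\min(2,(x/K-1)_+)$. Then
\[
\frac d{dt}\int\phi|z|^2\le\int\phi'\Big(\frac2{c_j}|z_r|^2-\frac{c_j}2|z|^2\Big)+C\int\phi|z|^2+o(R^{-2}).
\]
By Gronwall's inequality,
\begin{equation}\label{pre}
\sup_I\|z\|^2_{L^2(x\ge2K)}=o\Big(\frac1{cK}\Big),\qquad\int_I\int_K^{3K}c^2|z|^2\,dx\,dt=o(1).
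\end{equation}
In particular $|z|^q\le|z|^2\le K^{-1}$ for $x\ge2K$.

\medskip\noindent$\bullet$ \emph{The difference for $K/2\le x\le2K$.} Let $\varphi$ be a cutoff at scale $K$, equal to $1$ for $x\le2K$ and to $0$ for $x\ge3K$. Put $w:=\varphi e^{-i(c_jx/2+c_j^2t/4)}z$. By \eqref{h},
\[
|f(v+z)-f(v)-f(z)|\lesssim|v||z|(|v|+|z|)^{q-1}.
\]
Where $\varphi\ne1$, both $v$ and $z$ are $o(1)$. Also $\varphi|U_r|\lesssim|v_r|+|w_x|+c|w|+|\varphi'z|$. So in the variables $(t,x)$, for $x\ge0$,
\[
|iw_t+w_{xx}-f(w)|\le o(1)(|w|+|w|^q)+\frac CR(|w_x|+c|w|)+\mathcal F,
\]
where
\[
\mathcal F:=\frac CR|v_r|+\frac CK1_{[2K,3K]}(|z_r|+c|z|).
\]
We have $c/R=o(1)$ and $K/R=o(1)$, and $\|\mathcal F\|_{L^2_{t,x}}=o(1/K)$ by \eqref{pre}. Finally,
\[
\Im(\bar ww_x)=\varphi^2\Big(\Im(\bar zz_r)-\frac{c_j}2|z|^2\Big)\le\frac{|z_r|^2}{2c_j}.
\]
At time $t_b$ the integral of the right side over $x\ge0$ is $o(1/c)$. Thus Proposition \ref{Wall} below applies to $w$. It follows that $m(t):=\|z(t)\|^q_{L^\infty(x\ge K/2)}$ has integral $O(1/K)$. \qed

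\section{Appendix A}

The following estimate assumes no bound on the size of the solution. It depends on the defocusing sign.

\begin{prop}[\textbf{A one-dimensional estimate}]\label{Wall}
Let $q\in\{2,4\}$ and $0<c_0\le1$. There are $\delta,K_0,C>0$ with the following property. Let $W(a)=a^qh(a)$, where $h\ge0$ is smooth and nondecreasing and $h(1)\ge c_0$. Let $K\ge K_0$ and $0<t_1\le3$. Let $z$ be smooth on $[0,t_1]\times[0,\infty)$, and let it vanish for $t=0$ and for $x\ge3K$. Assume that
\begin{gather*}
|iz_t+z_{xx}-W(|z|)z|\le\delta\big(|z|+|z|^q+K^{-1}|z_x|\big)+\mathcal F,\\
\|\mathcal F\|_{L^2_{t,x}}\le K^{-1},\qquad\int_0^\infty\big(\Im(\bar zz_x)\big)_+(t_1,x)\,dx\le K^{-1}.
\end{gather*}
Then $\int_0^{t_1}\|z(t)\|^q_{L^\infty(x\ge K/2)}\,dt\le C/K$.
\end{prop}

\begin{proof}
\emph{An accelerated frame.} For $\sigma\ge K/4$ let $x_\sigma(t):=\sigma-K(t_1-t)^2/200>0$, and put
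\[
\mathcal M(\sigma):=\sup_t\int_{x_\sigma(t)+1}^\infty|z|^2dx .
\]
This function is continuous and vanishes for large $\sigma$. We assume that $\mathcal M(\sigma)\le1/K$ and improve this bound.

Replace $z$ by $e^{-i(\dot x_\sigma x/2+\frac14\int_0^t\dot x_\sigma^2)}z(t,x+x_\sigma)$, and translate $\mathcal F$ in the same way. Since $|\dot x_\sigma|\le K$,
\[
iz_t+z_{xx}=\Big(W(|z|)-\frac{Kx}{200}\Big)z+\mathcal R,\qquad|\mathcal R|\le2\delta\big(|z|+|z|^q+K^{-1}|z_x|\big)+\mathcal F .
\]
The hypothesis at $t_1$ is preserved, because $\dot x_\sigma(t_1)=0$. Let $\rho:=|z|^2$, $j:=2\Im(\bar zz_x)$ and $P:=P(|z|)$. Then $P\ge0$, and $P\ge c_0\rho^{1+q/2}$ where $\rho\ge1$. The mass and momentum identities read
\begin{gather*}
\rho_t+j_x=2\Im(\bar z\mathcal R),\\
j_t+\partial_x\big(4|z_x|^2-\rho_{xx}+P+2\Re(\bar z\mathcal R)\big)=\frac K{100}\rho+4\Re(\bar{\mathcal R}z_x).
\end{gather*}

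\emph{The weight.} Let $\alpha:=0$ if $q=2$, and $\alpha:=(c_0/2)^{1/2}$ if $q=4$. For $x>0$ define
\begin{gather*}
\mu:=\int_x^\infty\rho,\qquad\Sigma:=2\int_x^\infty\Im(\bar z\mathcal R),\qquad\chi:=(\tanh x)^{11}e^{x/K}e^{-\alpha\mu},\\
a:=\frac{22}{\sinh2x}+\frac1K,\qquad b:=a+\alpha\rho,\qquad A:=1+\frac1x .
\end{gather*}
Then $\chi_x=b\chi$ and $\chi_t=-\alpha(j+\Sigma)\chi$. The function $a$ is decreasing, and $K^{-1}\le a\lesssim A$, $|a'|\lesssim aA$, and $a\gtrsim1$ on $(0,1]$. We have $\chi\lesssim1$ on $(0,3K]$. By the assumption on $\mathcal M$, we have $\chi\sim1$ on $[1,3K]$.

With integrals over $x>0$, set
\[
G:=\int\chi\big(a|z_x|^2+\alpha\rho_x^2+bP+K\rho\big),\qquad N:=\int\chi aA^2\rho,\qquad Q:=\int\frac\chi a|\mathcal R|^2 .
\]
We claim that
\begin{equation}\label{NQ}
N\lesssim K^{-1/4}(G+K^{-1}),\qquad Q\lesssim\delta^2G+K\|\mathcal F(t)\|_2^2 .
\end{equation}
For $x\ge K^{-1/4}$ we have $aA^2\lesssim K^{3/4}$. For $x\le K^{-1/4}$ we use
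\[
A^2\rho\le K^{-1/4}\rho^21_{\rho\ge1}+K^{1/4}A^4,\qquad\chi aA^4\lesssim x^6 .
\]
This gives the bound for $N$.

For $Q$, since $1/a\le K$, it suffices to show that $\int\chi\rho^q/a\lesssim G$. On $(0,1]$ we have $\rho^q/a\lesssim\rho+bP$; for $q=4$ this uses $b\ge\alpha\rho$. On $[1,\infty)$ we have $K\int\rho^q\le\|\rho\|_\infty^{q-1}$. With norms taken on $[1,\infty)$,
\begin{equation}\label{sup}
\|\rho\|_\infty\le K\|z\|_2^2+K^{-1}\|z_x\|_2^2\lesssim G .
\end{equation}
For $q=4$ we use instead $\|\rho\|_\infty^3\lesssim\|\rho\|_1\|\rho_x\|_2^2\lesssim G$. This proves \eqref{NQ}.

\emph{The momentum.} Let $\Psi:=\int\chi j$. We use $4\rho|z_x|^2=j^2+\rho_x^2$ and $\chi_{xx}=(b^2+a'+\alpha\rho_x)\chi$ to compute
\begin{align*}
\Psi'={}&\int\chi\Big(4a|z_x|^2+2\alpha\rho_x^2+bP+\frac K{100}\rho\Big)+\int\chi(b^2+a')\rho_x\\
&+\int\chi\big(4\Re(\bar{\mathcal R}z_x)+2b\Re(\bar z\mathcal R)-\alpha\Sigma j\big).
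\end{align*}
In the second integral,
\[
(b^2+|a'|)|\rho_x|\le CaA|z||z_x|+2\alpha^2\rho^2|\rho_x|\le a|z_x|^2+CaA^2\rho+\alpha\rho_x^2+\alpha^3\rho^4,
\]
and $\alpha^3\rho^4\le\frac12bP+\rho$ by the choice of $\alpha$. So the first line is at least $G/200-CN$.

By Cauchy--Schwarz and $ab^2\rho\lesssim aA^2\rho+aP$, the first two terms of the second line are $O(Q^{1/2}(G+N)^{1/2})$. For the last term, which occurs only when $\alpha>0$, put $f_1:=(\chi a)^{1/2}|z_x|$ and $f_2:=(\chi/a)^{1/2}|\mathcal R|$. Since $a$ decreases and $\chi e^{\alpha\mu}$ increases,
\[
\alpha\int\chi|\Sigma j|\le4\alpha\iint_{x<x'}f_1(x)f_2(x')\,e^{-\frac\alpha2|\mu(x)-\mu(x')|}\rho(x)^{1/2}\rho(x')^{1/2}\,dx\,dx' .
\]
We apply Cauchy--Schwarz, pairing $f_1(x)$ with $\rho(x')^{1/2}$ and $f_2(x')$ with $\rho(x)^{1/2}$. As $\rho\,dx=|d\mu|$, the right side is $O(G^{1/2}Q^{1/2})$.

Altogether $\Psi'\ge G/400-C(N+Q)$. We have $\Psi(0)=0$ and $\Psi(t_1)\le C/K$. For small $\delta$ and large $K$, \eqref{NQ} therefore gives
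\begin{equation}\label{G}
\int_0^{t_1}(G+Q)\,dt\lesssim K^{-1},\qquad\int_0^{t_1}N\,dt\lesssim K^{-5/4}.
\end{equation}

\emph{The mass.} We have
\[
\frac d{dt}\int\chi\rho=\int\chi\big(aj+2\Im(\bar z\mathcal R)-\alpha\rho\Sigma\big).
\]
Since $\alpha\rho\chi\le\chi_x$, Fubini's theorem gives $\int\alpha\rho\chi|\Sigma|\le2\int\chi|z||\mathcal R|$. So the right side is $O((G+Q)^{1/2}N^{1/2})$. By \eqref{G} and $z(0)=0$, we get $\mathcal M(\sigma)\lesssim K^{-9/8}$. Thus $\mathcal M(\sigma)\le1/(2K)$ if $K$ is large.

By continuity, $\mathcal M(\sigma)\le1/K$ and \eqref{G} hold for $\sigma=K/4$. For this $\sigma$ the half-line $[1,\infty)$ contains the original region $x\ge K/2$. If $q=2$, the conclusion follows from \eqref{sup} and \eqref{G}. If $q=4$, it follows from \eqref{G} and the bound $\|z\|_\infty^4\le4\|z\|_2^2\|z_x\|_2^2\lesssim G$ on $[1,\infty)$.
\end{proof}

\end{document}
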